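\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fK}{\mathfrak{K}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Integral points and $\kappa$-orbital integrals]{Integral points and $\kappa$-orbital integrals via a mean value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the conjugacy class of an elliptic regular element in a simply connected semisimple group $G$ over a number field $k$. Under an equidistribution hypothesis, Y.~Lee proved that the number of integral points on $X$ of norm at most $T$ is asymptotic to a sum of $\kappa$-orbital integrals. We give a short proof of this theorem in its full generality.

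We unfold the mean value of the counting function on $G(k)\backslash G(\A_k)$ twice, once over the adeles and once at the infinite places. This replaces the Brauer--Manin obstruction and the double coset computations of the earlier arguments. It also proves that the integral points form finitely many arithmetic orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a simply connected semisimple group over a number field $k$. Let $\gamma\in G(k)$ be elliptic regular, which means that its centralizer $S:=G_\gamma$ is a maximal torus, anisotropic over $k$. The conjugacy class $X\cong S\backslash G$ of $\gamma$ is an affine variety with the right action $x\cdot g=g^{-1}xg$. Choose a closed immersion of $X$ into an affine space over $k$, with coordinates $x_1,\dots,x_n$, and put
\[
\|x\|_\infty:=\max_{v\in\infty_k}\max_i|x_i|_v,\qquad
X(k_\infty,T):=\{x\in X(k_\infty)\mid \|x\|_\infty\le T\}.
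\]
By a model of $X$ we mean any separated $\cO_k$-scheme $\bX$ of finite type with generic fiber $X$. Write $f_{\bX,T}$ for the characteristic function of $X(k_\infty,T)\times\prod_{v<\infty_k}\bX(\cO_{k_v})$ on $X(\A_k)$, and
\[
N(X;f_{\bX,T}):=|\{x\in\bX(\cO_k)\mid \|x\|_\infty\le T\}|.
\]
Lee \cite{Lee} expressed the growth of this number through $\kappa$-orbital integrals. The purpose of this paper is to give a simpler proof of that result.

\subsection{Backgrounds}
We describe the analytic hypothesis first, and then the known ways of passing from it to an adelic formula.

\subsubsection{\textbf{Counting in one arithmetic orbit}}
For a congruence subgroup $\Gamma\subset G(k)$ and $x\in\bX(\cO_k)$, set
\begin{equation}\label{eq:NA}
\begin{aligned}
N_x(T)&:=|x\cdot\Gamma\cap X(k_\infty,T)|,\\
A_x(T)&:=\frac{\vol(\Gamma_x\backslash G_x(k_\infty))}{\vol(\Gamma\backslash G(k_\infty))}\,
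\vol\bigl(x\cdot G(k_\infty)\cap X(k_\infty,T)\bigr).
\end{aligned}
\end{equation}
The volumes are taken for the infinite components of the Tamagawa measures (see Section \ref{sec:measures}). The \emph{equidistribution property} is the assertion that, for such $\Gamma$ and $x$,
\begin{equation}\label{eq:equi}
N_x(T)\sim A_x(T)\qquad(T\to\infty).
\end{equation}
Results of this kind go back to \cite{DRS}, \cite{EM} and \cite{EMS}. As in \cite{Lee}, it is a hypothesis here.

\subsubsection{\textbf{Summing over the arithmetic orbits}}
The remaining problem is to add up the terms $A_x(T)$. Over $\mathbb{Q}$, Borovoi and Rudnick solved it with their weight formula \cite[Theorems 4.2 and 5.3]{BR}. Over a number field, Wei and Xu \cite[Theorem 4.3]{WX} expressed the sum through the Brauer--Manin pairing. They partition $\bX(\cO_k)$ three times: by local equivalence, by $G(k)$-equivalence, and by $\Gamma$-equivalence. The three levels are described by a Brauer--Manin set, a Tate--Shafarevich group, and adelic double cosets of the stabilizer \cite[Propositions 2.9, 2.11 and 2.12]{WX}. The last two descriptions come from \cite{BR}. Chen and Liu \cite{CL} follow the same route over function fields.

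The proof in \cite{Lee} starts from the theorem of Wei and Xu. It translates the Brauer--Manin set into Galois cohomology by \cite[Theorem 3.2]{CtX}. It then identifies $\mathrm{Br}\,X/\mathrm{Br}\,k$ with the group of characters $\kappa$ by way of $\mathrm{Pic}\,S$, the algebraic fundamental group, and the dual torus.

\subsection{Main Result}
The set $X(\A_k)$ is the stable conjugacy class of $\gamma$ in $G(\A_k)$, and $X(\A_k)/G(\A_k)$ is the set of $G(\A_k)$-conjugacy classes in it. Let $\tilde f_{\bX,T}$ be any function on $G(\A_k)$ which restricts to $f_{\bX,T}$ on $X(\A_k)$. Put
\[
\fK:=H^1(k,S(\A_{\bar k})/S(\bar k)).
\]
For $y\in X(\A_k)$ and $\kappa\in\fK^*$, the orbital integral and the $\kappa$-orbital integral are
\begin{equation}\label{eq:orb}
\begin{aligned}
\cO_y(\tilde f_{\bX,T})&:=\int_{y\cdot G(\A_k)}f_{\bX,T}\ m^X,\\
\cO^\kappa_\gamma(\tilde f_{\bX,T})&:=\sum_{y\in X(\A_k)/G(\A_k)}\kappa(\inv(y,\gamma))\,\cO_y(\tilde f_{\bX,T}).
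\end{aligned}
\end{equation}
The invariant $\inv(y,\gamma)$ and the Tamagawa measure $m^X$ are recalled in Section \ref{sec:prelim}.

\subsubsection{\textbf{The asymptotic formula}}
We prove the following statement, which is \cite[Theorems 1.1 and 5.1]{Lee}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Assume that $G'(k_\infty)$ is noncompact for every non-trivial $k$-simple factor $G'$ of $G$, and that \eqref{eq:equi} holds. Then
\[
N(X;f_{\bX,T})\sim\sum_{\kappa\in\fK^*}\cO^\kappa_\gamma(\tilde f_{\bX,T}).
\]
When $\bX(\cO_k)$ is empty, this is to be read as saying that both sides vanish for all $T$.
\end{theorem}

\subsubsection{\textbf{Sketch of proof}}
Consider the mean value
\begin{equation}\label{eq:M}
M(T):=\int_{G(k)\backslash G(\A_k)}\ \sum_{x\in X(k)}f_{\bX,T}(x\cdot g)\ m^G(g).
\end{equation}
Unfolding it gives $\sum_\kappa\cO^\kappa_\gamma(\tilde f_{\bX,T})$. By strong approximation, $M(T)$ is also a mean value over $\Gamma\backslash G(k_\infty)$, and unfolding it there gives $\sum_{x\in\bX(\cO_k)/\Gamma}A_x(T)$. The first expression is finite, and the terms of the second have a positive lower bound. Hence $\bX(\cO_k)/\Gamma$ is finite, and \eqref{eq:equi} can be summed over it.

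The simplification is that the $\Gamma$-orbits are never classified. We therefore need no double cosets, no volumes of local stabilizers, and no separate finiteness theorem for class numbers or arithmetic orbits. Brauer and Picard groups do not occur. Apart from basic facts on adelic points and Galois cohomology, we use only the classical theorems on $G$ and $S$ listed in Section \ref{sec:classical}. These say nothing about $X$, and the earlier proofs rest on them as well.

\begin{remark}
The individual tools are known. Adelic unfolding is due to Weil \cite{Wei82} and underlies Ono's mean value theorem \cite{Ono68}; see \cite{MW} for its history. The counting function is treated as a function on $\Gamma\backslash G(\mathbb{R})$ in \cite{DRS}, and orbit counting is linked to Siegel's weight formula in \cite{ERS}. Our comparison of two unfoldings is the one that relates the adelic and classical forms of the trace formula, as for example in \cite{DH}.

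Proposition \ref{prop:adelic} is the pre-stabilization of Langlands \cite{Lan83} and Kottwitz \cite[Section 9]{Kot86} for a single stable class, and we include its proof. The integral \eqref{eq:M} and its adelic unfolding appear in \cite[Appendix B]{Lee}, where $N(X;f_{\bX,T})\sim M(T)$ is deduced \emph{from} Theorem \ref{thm:intro}. We prove this relation directly and deduce the theorem from it.
\end{remark}

\noindent\textbf{Organization.}
Section \ref{sec:prelim} fixes the conventions and states the results that we quote. Section \ref{sec:mean} contains the two evaluations of $M(T)$, and Section \ref{sec:main} combines them.

\subsection{Notations}
\begin{itemize}
\item The set of infinite places of $k$ is $\infty_k$, and $v<\infty_k$ means that $v$ is finite. The rings of integers of $k$ and $k_v$ are $\cO_k$ and $\cO_{k_v}$, and $\Delta_k$ is the discriminant of $k$.
\item The adele ring is $\A_k=k_\infty\times\A_f$, and $\A_{\bar k}:=\A_k\otimes_k\bar k$.
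\item For a group $\Lambda$ acting on $X$, the stabilizer of $x$ is $\Lambda_x$.
\item $(-)^*$ is the group of characters of a finite abelian group.
\item $A(T)\sim B(T)$ means that $A(T)/B(T)\to1$ as $T\to\infty$.
\end{itemize}

\section{Orbits and Measures}\label{sec:prelim}

\subsection{Orbits}\label{sec:orbits}
Let $F=k$ or $k_v$. Write $x\in X(F)$ as $\gamma\cdot g$ with $g\in G(\bar F)$, and let $\inv_F(x)$ be the class of the cocycle $\sigma\mapsto g\,\sigma(g)^{-1}\in S(\bar F)$. By \cite[Chapter I, Section 5.4]{Ser}, this defines a bijection
\begin{equation}\label{eq:serre}
\inv_F:X(F)/G(F)\xrightarrow{\ \sim\ }\ker\bigl(H^1(F,S)\to H^1(F,G)\bigr).
\end{equation}
(The inverse cocycle is used in \cite{Lee}. This exchanges $\kappa$ and $\kappa^{-1}$, and does not affect the sum over $\kappa$.)

The orbit maps $G\to X$ are smooth, so they are open on $k_v$-points. For almost all $v$, the map $g\mapsto\gamma\cdot g$ extends to a torsor under a torus over $\cO_{k_v}$. For these $v$, Lang's theorem and Hensel's lemma show that $G(\cO_{k_v})$ is transitive on $\bX(\cO_{k_v})$. Hence the $G(\A_k)$-orbits in $X(\A_k)$ are open, and the orbit of $y=(y_v)$ is determined by
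\[
\inv(y,\gamma):=(\inv_{k_v}(y_v))_v\in\bigoplus_vH^1(k_v,S)=H^1(k,S(\A_{\bar k})).
\]
The inclusion $S(\bar k)\subset S(\A_{\bar k})$ gives an exact sequence of abelian groups
\begin{equation}\label{eq:exact}
H^1(k,S)\xrightarrow{\ \alpha\ }\bigoplus_vH^1(k_v,S)\xrightarrow{\ \beta\ }\fK .
\end{equation}
In \eqref{eq:orb}, $\kappa(\inv(y,\gamma))$ stands for $\kappa(\beta(\inv(y,\gamma)))$.

The set $B:=\prod_{v<\infty_k}\bX(\cO_{k_v})$ is compact and open in $X(\A_f)$, and
\begin{equation}\label{eq:B}
X(k)\cap B=\bX(\cO_k).
\end{equation}
Indeed, a $k$-point which is integral at $v$ extends over $k\cap\cO_{k_v}$, hence over a neighborhood of $v$ in $\mathrm{Spec}\,\cO_k$, and these extensions glue because $\bX$ is separated.

Since $B$ is compact and open and the action is continuous, we have $B\cdot K=B$ for every sufficiently small compact open subgroup $K\subset G(\A_f)$. From now on we fix any compact open subgroup $K$ with $B\cdot K=B$, and put
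\[
\Gamma:=G(k)\cap K.
\]
This congruence subgroup is discrete in $G(k_\infty)$ and preserves $\bX(\cO_k)$. We need \eqref{eq:equi} only for this one group. The group used in \cite{WX}, and hence in \cite{Lee}, is an admissible choice.

\subsection{Measures}\label{sec:measures}
Choose invariant gauge forms on $G$, $S$ and $X$ over $k$ which match, $\omega_G=\omega_X\cdot\omega_S$, in the sense of \cite[Section 2.4]{Wei82}. Let $L(s)=\prod_{v<\infty_k}L_v(s)$ be the Artin $L$-function of the character lattice $X^*(S_{\bar k})$. As $S$ is anisotropic, $L(1)$ is finite and nonzero. For $V=G,S,X$, put $e=0,1,-1$ respectively. The Tamagawa measure on $V(\A_k)$ is $m^V=m^V_\infty m^V_{fin}$, where
\[
m^V_\infty=\prod_{v\in\infty_k}|\omega_V|_v,\qquad
m^V_{fin}=|\Delta_k|^{-\frac12\dim V}L(1)^{-e}\prod_{v<\infty_k}L_v(1)^{e}\,|\omega_V|_v .
\]
For $V=G$ or $S$, the Tamagawa number is $\tau(V):=\vol(V(k)\backslash V(\A_k))$.

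Let $x=\gamma\cdot g\in X(k)$ with $g\in G(\bar k)$. Since $S$ is commutative, the isomorphism
\[
\iota_x:G_x\to S,\qquad h\mapsto ghg^{-1},
\]
does not depend on $g$, and so it is defined over $k$. We use it to transport the gauge form and the measures of $S$ to $G_x$. In particular $\tau(G_x)=\tau(S)$.

Left translation by $g$ preserves $\omega_G$, carries the orbit map of $x$ to that of $\gamma$, and is equivariant for $\iota_x$. Thus $\omega_G=\omega_X\cdot\omega_{G_x}$. Matching gauge forms give quotient measures at every place \cite[Section 2.4]{Wei82}, and the normalizing factors for $X$ and $S$ multiply to those for $G$. Therefore
\begin{equation}\label{eq:quot}
m^X_\infty=m^G_\infty/m^{G_x}_\infty\ \text{ on }x\cdot G(k_\infty),\qquad
m^X=m^G/m^{G_x}\ \text{ on }x\cdot G(\A_k).
\end{equation}

\subsection{Classical theorems}\label{sec:classical}
We quote three results on a simply connected semisimple group $G$, and one on a torus $S$.
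\begin{enumerate}
\item[(A)] \emph{Strong approximation} \cite[Theorem 7.12]{PR94}. If $G'(k_\infty)$ is noncompact for every non-trivial $k$-simple factor $G'$, then $G(k)$ is dense in $G(\A_f)$.
\item[(B)] \emph{Hasse principle} \cite[Theorem 6.6]{PR94}. A class in $H^1(k,G)$ which is trivial in every $H^1(k_v,G)$ is trivial.
\item[(C)] \emph{Tamagawa number of $G$} (\cite{Kot88}, with \cite{Che} for type $E_8$). We have $\tau(G)=1$.
\item[(D)] \emph{Ono's formula} \cite{Ono63}. The groups $\ker\alpha$ and $\fK$ are finite, and
\[
\tau(S)\,|\ker\alpha|=|\fK|.
\]
Ono states this with $H^1(k,X^*(S_{\bar k}))$ in place of $\fK$. These two finite groups are dual by the Tate--Nakayama theorem \cite[Section 6.3]{PR94}.
\end{enumerate}

\section{Mean value of the counting function}\label{sec:mean}

\subsection{Unfolding}
Both evaluations of $M(T)$ are instances of one formula.

\begin{lemma}\label{lem:unfold}
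Let $R=k_\infty$ or $\A_k$. Let $\Lambda\subset G(k)$ be a subgroup which is discrete in $G(R)$, and let $Z\subset X(k)$ be stable under $\Lambda$. For every Borel function $\phi\ge0$ on $X(R)$, we have the equality in $[0,\infty]$
\[
\int_{\Lambda\backslash G(R)}\sum_{x\in Z}\phi(x\cdot g)\,dg
=\sum_{x\in Z/\Lambda}\vol(\Lambda_x\backslash G_x(R))\int_{x\cdot G(R)}\phi ,
\]
where the measures are those of Section \ref{sec:measures}.
\end{lemma}

\begin{proof}
By Tonelli's theorem we may treat each orbit $x\cdot\Lambda$ separately. It contributes
\[
\int_{\Lambda\backslash G(R)}\sum_{\delta\in\Lambda_x\backslash\Lambda}\phi(x\cdot\delta g)\,dg
=\int_{\Lambda_x\backslash G(R)}\phi(x\cdot g)\,dg .
\]
The last integrand is left invariant under $G_x(R)$. Integrate first over $\Lambda_x\backslash G_x(R)$ and apply \eqref{eq:quot}.
\end{proof}

\subsection{Evaluation over the adeles}

\begin{proposition}\label{prop:adelic}
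For every $T>0$, the mean value $M(T)$ is finite, and
\[
M(T)=\sum_{\kappa\in\fK^*}\cO^\kappa_\gamma(\tilde f_{\bX,T}).
\]
\end{proposition}

\begin{proof}
For $y\in X(\A_k)$, let $n(y)$ be the number of $G(k)$-orbits in $X(k)\cap y\cdot G(\A_k)$. Lemma \ref{lem:unfold} with $(R,\Lambda,Z)=(\A_k,G(k),X(k))$ gives
\begin{equation}\label{eq:first}
M(T)=\sum_{x\in X(k)/G(k)}\tau(S)\,\cO_x(\tilde f_{\bX,T})
=\sum_{y\in X(\A_k)/G(\A_k)}\tau(S)\,n(y)\,\cO_y(\tilde f_{\bX,T}).
\end{equation}
The support of $f_{\bX,T}$ is compact and the adelic orbits are open. So every $\cO_y(\tilde f_{\bX,T})$ is finite, and only finitely many of them are nonzero.

By \eqref{eq:serre}, $n(y)$ counts the classes $a\in H^1(k,S)$ which satisfy $\alpha(a)=\inv(y,\gamma)$ and become trivial in $H^1(k,G)$. The first condition makes $a$ trivial in every $H^1(k_v,G)$, so by (B) it implies the second. Thus $n(y)=|\alpha^{-1}(\inv(y,\gamma))|$. By \eqref{eq:exact}, this equals $|\ker\alpha|$ if $\beta(\inv(y,\gamma))=0$, and equals $0$ otherwise. Now (D) and the orthogonality of characters yield
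\[
\tau(S)\,n(y)=\sum_{\kappa\in\fK^*}\kappa(\inv(y,\gamma)).
\]
Substitute this into \eqref{eq:first} and exchange the two finite sums.
\end{proof}

\subsection{Evaluation at the infinite places}
In this subsection we assume that $G$ satisfies the hypothesis of (A).

\begin{proposition}\label{prop:arch}
For every $T>0$, we have
\[
M(T)=\sum_{x\in\bX(\cO_k)/\Gamma}A_x(T).
\]
\end{proposition}

\begin{proof}
Put $U:=G(k_\infty)\times K$. By (A) we have $G(\A_k)=G(k)U$, so that $G(k)\backslash G(\A_k)=\Gamma\backslash U$. Let $\phi_T$ be the characteristic function of $X(k_\infty,T)$. For $g=(g_\infty,u)\in U$, the equality $B\cdot K=B$ and \eqref{eq:B} give
\[
\sum_{x\in X(k)}f_{\bX,T}(x\cdot g)=\sum_{x\in\bX(\cO_k)}\phi_T(x\cdot g_\infty).
\]
Thus the integrand of $M(T)$ factors through the projection $\Gamma\backslash U\to\Gamma\backslash G(k_\infty)$. By (C), the image of $m^G$ under this projection is a $G(k_\infty)$-invariant probability measure. By the uniqueness of invariant measures, it equals $m^G_\infty/\vol(\Gamma\backslash G(k_\infty))$. Hence
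\[
M(T)=\frac1{\vol(\Gamma\backslash G(k_\infty))}\int_{\Gamma\backslash G(k_\infty)}\ \sum_{x\in\bX(\cO_k)}\phi_T(x\cdot g)\ m^G_\infty(g).
\]
Apply Lemma \ref{lem:unfold} with $(R,\Lambda,Z)=(k_\infty,\Gamma,\bX(\cO_k))$ and compare with \eqref{eq:NA}.
\end{proof}

The next statement is a case of the finiteness theorem of Borel and Harish-Chandra \cite{BH}. Here it follows from the two propositions, in the same way as the finiteness of a class number follows from a mass formula.

\begin{corollary}\label{cor:finite}
The set $\bX(\cO_k)/\Gamma$ is finite, and $A_x(T)>0$ for large $T$.
\end{corollary}

\begin{proof}
Since $\sum_xA_x(T)=M(T)<\infty$, it suffices to show that for large $T$ the terms $A_x(T)$ have a positive lower bound independent of $x$. We treat the two volumes in \eqref{eq:NA} which depend on $x$.

Each $S(k_v)$ has a unique maximal compact subgroup, and their product $S_c$ over $v<\infty_k$ is the largest compact subgroup of $S(\A_f)$. The group $E:=S(k)\cap S_c$ is discrete in $S(k_\infty)$. As $\Gamma_x$ lies in the compact group $K\cap G_x(\A_f)$, we have $\iota_x(\Gamma_x)\subset E$. Hence
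\[
\vol(\Gamma_x\backslash G_x(k_\infty))\ge\vol(E\backslash S(k_\infty))>0 .
\]
Next, the groups $H^1(k_v,S)$ are finite, so by \eqref{eq:serre} there are finitely many $G(k_\infty)$-orbits in $X(k_\infty)$. For large $T$, each of them meets $\{\|\cdot\|_\infty<T\}$ in a nonempty open set. Then $\vol(x\cdot G(k_\infty)\cap X(k_\infty,T))$ takes finitely many values as $x$ varies, and all of them are positive.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume that $G'(k_\infty)$ is noncompact for every non-trivial $k$-simple factor $G'$ of $G$. Then for every model $\bX$ and every $T>0$,
\begin{equation}\label{eq:error}
N(X;f_{\bX,T})-\sum_{\kappa\in\fK^*}\cO^\kappa_\gamma(\tilde f_{\bX,T})
=\sum_{x\in\bX(\cO_k)/\Gamma}\bigl(N_x(T)-A_x(T)\bigr),
\end{equation}
and the sum on the right is finite. If $\bX(\cO_k)$ is empty, both terms on the left vanish. If it is nonempty and \eqref{eq:equi} holds, then
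\[
N(X;f_{\bX,T})\sim\sum_{\kappa\in\fK^*}\cO^\kappa_\gamma(\tilde f_{\bX,T}).
\]
\end{theorem}

\begin{proof}
Let $x$ run over $\bX(\cO_k)/\Gamma$, which is finite by Corollary \ref{cor:finite}. The definition of $N_x(T)$ and Propositions \ref{prop:adelic} and \ref{prop:arch} give
\[
N(X;f_{\bX,T})=\sum_xN_x(T),\qquad
\sum_{\kappa\in\fK^*}\cO^\kappa_\gamma(\tilde f_{\bX,T})=M(T)=\sum_xA_x(T).
\]
This proves \eqref{eq:error} and settles the empty case. In the nonempty case, all $A_x(T)$ are positive for large $T$. The quotient of the two sums then lies between the least and the greatest of the finitely many ratios $N_x(T)/A_x(T)$. Each of these tends to $1$ by \eqref{eq:equi}.
\end{proof}

\begin{remark}
The values of the Tamagawa numbers in (C) and (D) serve only to identify a constant. If they are left unevaluated, the same proof gives
\[
N(X;f_{\bX,T})\sim\frac{\tau(S)\,|\ker\alpha|}{\tau(G)\,|\fK|}\sum_{\kappa\in\fK^*}\cO^\kappa_\gamma(\tilde f_{\bX,T}).
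\]
Also, the middle term of \eqref{eq:first} is the expression that the stable class of $\gamma$ contributes to the geometric side of the trace formula. So the comparison with the trace formula in \cite[Remark 5.2]{Lee} appears here as an intermediate step.
\end{remark}

\begin{remark}
By \eqref{eq:error}, any error term in \eqref{eq:equi} carries over to Theorem \ref{thm:intro}. Moreover, the proof never uses the inclusion $X\subset G$ or the maximality of $S$. With the definitions \eqref{eq:orb}, Theorem \ref{thm:main} therefore holds for $X=S\backslash G$ and any anisotropic $k$-torus $S\subset G$. This includes the adjoint orbits of elliptic regular elements of the Lie algebra of $G$.
\end{remark}

\end{document}
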